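\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of well-posedness for the Stokes-transport system\\ in bounded domains and in the strip}
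\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leblond proved that the Stokes-transport system has a unique global solution for every bounded initial density, in bounded $C^2$ domains of dimension two or three and in the strip $\R\times(0,1)$. We give a short proof of both results. Because the Stokes operator is symmetric, the Lipschitz bound on the velocity already contains an $L^1$ stability estimate, and the solution is the fixed point of one contraction on the whole time axis. In the strip, the Stokes problem is solved by a Neumann series for the stream function.
\end{abstract}

\section{Introduction}

This note concerns the Stokes-transport system with no-slip walls,
\begin{equation}\label{eq:st}
\left\{
\begin{array}{rcll}
\p_t\rho+\bu\cdot\nabla\rho&=&0&\text{in }\R_+\times\Omega,\\
-\Delta\bu+\nabla p&=&-\rho\be_z&\text{in }\R_+\times\Omega,\\
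\dv\bu&=&0&\text{in }\R_+\times\Omega,\\
\bu&=&\bzero&\text{on }\R_+\times\p\Omega,\\
\rho|_{t=0}&=&\rho_0&\text{in }\Omega.
\end{array}
\right.
\end{equation}
It describes a viscous fluid without inertia that moves under its own weight. The unknowns are the density $\rho$, the velocity $\bu$ and the pressure $p$, and gravity acts along the unit vector $-\be_z$.

In $\R^3$, the Cauchy problem was solved by H\"ofer \cite{hofer} for regular densities and by Mecherbet \cite{mecherbet} for densities in $L^1\cap L^\infty$ with a first moment. Unbounded densities were later treated by Mecherbet and Sueur \cite{MS} and by Inversi \cite{inversi}. In bounded domains, Antontsev, Meirmanov and Yurinsky \cite{AMY} dealt with two fluids of constant densities. For arbitrary bounded densities, Leblond \cite[Theorems 1.1 and 1.2]{leblond} obtained the two theorems that we reprove here.

\begin{theorem}[Leblond]\label{thm:1}
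Suppose that $d\in\{2,3\}$, that $\Omega\subset\R^d$ is a bounded $C^2$ domain and that $\rho_0\in L^\infty(\Omega)$. Then \eqref{eq:st} has exactly one solution
\begin{equation}\label{eq:class}
(\rho,\bu)\in L^\infty(\R_+;L^\infty(\Omega))\times L^\infty(\R_+;W^{1,\infty}(\Omega)).
\end{equation}
\end{theorem}

In the strip $\R\times(0,1)$, with coordinates $(x,z)$, a Poiseuille flow can be added to any solution of the Stokes equation. This freedom is removed by the condition
\begin{equation}\label{eq:flux}
\int_0^1\bu\cdot\be_x\ud z=0.
\end{equation}

\begin{theorem}[Leblond]\label{thm:2}
Suppose that $\Omega=\R\times(0,1)$ and that $\rho_0\in L^\infty(\Omega)$. Then \eqref{eq:st}, \eqref{eq:flux} has exactly one solution in the class \eqref{eq:class}.
\end{theorem}

The only earlier proof of these statements that we know is the one in \cite{leblond}, on which the later study \cite{DGL} relies. It compares densities in negative Sobolev norms. For this it changes variables by convex combinations of two flows, which are shown to be invertible for a short time. A weak limit and a continuation argument follow. In the strip, the Stokes problem is solved in uniformly local spaces, by exhaustion, estimates of the pressure and the descending induction of Ladyzhenskaya and Solonnikov \cite{LS}.

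None of these steps is needed below. Let $G$ be the operator that sends a force to its Stokes velocity. In a bounded domain, $G$ maps bounded fields to Lipschitz fields, and it is symmetric, which is Lorentz's reciprocal theorem. Move $\rho_0$ by two measure-preserving maps $X_1,X_2$, and call $\bv_1,\bv_2$ the resulting velocities. If $\bg$ is the direction of $\bv_1-\bv_2$, then $\vphi=-\be_z\cdot G\bg$ is Lipschitz, and
\begin{equation}\label{eq:idea}
\|\bv_1-\bv_2\|_{L^1}=\int_\Omega\bg\cdot(\bv_1-\bv_2)=\int_\Omega\rho_0\,(\vphi\circ X_1-\vphi\circ X_2)\leq C\|\rho_0\|_{L^\infty}\|X_1-X_2\|_{L^1}.
\end{equation}
This line and Gronwall's lemma give a contraction for all times at once. The same argument works in the strip, with a weight. There we construct $G$ from the stream function, so that the pressure is never estimated.

Several ingredients are borrowed. Comparing flows in $L^1$ goes back to Dobrushin \cite{dobrushin}; see \cite[Section 2.3]{MP} and \cite{CS} for the Euler equation. The closest arguments to \eqref{eq:idea} are those of \cite{mecherbet} and \cite[Section 3]{MS} in $\R^3$, which use pointwise bounds on the Oseen tensor. Our observation is that reciprocity makes bounds on a kernel unnecessary. From \cite{leblond} we keep the alternation between the two linear problems, the Gronwall estimate for flows, and the localization with exponents $2$ and $4$. The weighted $L^2$ theory of the Stokes problem in a strip is known, as is the use of the stream function there, see \cite{zelik} and \cite[Section 2]{AZ}. We prove the part that we need by conjugating with the weight, in the manner of Combes and Thomas \cite{CT}. Weighting the time variable to get a global contraction is Bielecki's device \cite{bielecki}.

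Section \ref{sec:bounded} treats bounded domains: first the Stokes problem, then transport, then Theorem \ref{thm:1}, and last the dependence on the data. Section \ref{sec:strip} solves the Stokes problem in the strip and deduces Theorem \ref{thm:2}. Beyond textbook facts on Sobolev spaces and Lipschitz flows, we quote only the classical Stokes estimate in a bounded domain (Theorem \ref{thm:cat}), which is also an input of \cite{leblond}.

\subsection*{Notation and notion of solution}

Points of $\R^d$ are denoted by $y$. A function in $W^{1,\infty}(\Omega)$ that vanishes on $\p\Omega$ is always extended by zero, and is then Lipschitz on $\R^d$. As usual, \eqref{eq:class} means that $\rho$, $\bu$ and $\nabla\bu$ belong to $L^\infty(\R_+\times\Omega)$. Such a pair is a solution if two conditions hold. First, for almost every $t$, the field $\bu(t)$ solves the Stokes problem with force $-\rho(t)\be_z$, for some distribution $p$. Second,
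\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\rho\,(\p_t\phi+\bu\cdot\nabla\phi)+\int_\Omega\rho_0\,\phi(0)=0\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\Omega).
\end{equation}
By mollification, \eqref{eq:weak} extends to Lipschitz $\phi$ with compact support in $[0,\infty)\times\Omega$. Constants $C$ do not depend on the data.

\section{The coupled system in a bounded domain}\label{sec:bounded}

\subsection{The Stokes problem and reciprocity}

We start from the problem
\begin{equation}\label{eq:s}
-\Delta\bu+\nabla p=\bff,\qquad\dv\bu=0,\qquad\bu=\bzero\ \text{ on the boundary},
\end{equation}
and from Cattabriga's estimate \cite{cattabriga}, see \cite[Theorems IV.1.1 and IV.6.1]{galdi}.

\begin{theorem}\label{thm:cat}
Let $U\subset\R^d$ be a bounded $C^2$ domain, $2\leq q<\infty$ and $\bff\in L^q(U)$. Then \eqref{eq:s} has exactly one solution $\bu\in H^1_0(U)$. Moreover $p\in W^{1,q}(U)$, $\bu\in W^{2,q}(U)$ and
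\[
\|\bu\|_{W^{2,q}(U)}\leq C(U,q)\|\bff\|_{L^q(U)}.
\]
\end{theorem}

To avoid repeating the argument in the strip, we allow for a \emph{weight}. By this we mean a function $w:\R^d\to(0,1]$ that is integrable on $\Omega$ and satisfies
\begin{equation}\label{eq:w}
w(y)\leq e^{|y-y'|}w(y')\qquad\text{for all }y,y'\in\R^d.
\end{equation}
We write $\|f\|_w=\int_\Omega w|f|$. We need the following two properties, for some weight $w$ and constant $K$.
\begin{itemize}
\item[(S1)] For each $\bff\in L^\infty(\Omega)$, the Stokes problem has exactly one solution $G\bff$ in $W^{1,\infty}(\Omega)$, and $|G\bff|+|\nabla G\bff|\leq K\|\bff\|_{L^\infty}$.
\item[(S2)] If $|\bg|\leq w$, then $|G\bg|+|\nabla G\bg|\leq Kw$, and $\int_\Omega\bg\cdot G\bff=\int_\Omega\bff\cdot G\bg$ for all $\bff\in L^\infty(\Omega)$.
\end{itemize}

\begin{corollary}\label{cor:bounded}
In a bounded $C^2$ domain of $\R^2$ or $\R^3$, \textup{(S1)} and \textup{(S2)} hold with $w=1$.
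\end{corollary}

\begin{proof}
Use Theorem \ref{thm:cat} and the embedding $W^{2,4}(\Omega)\subset W^{1,\infty}(\Omega)$. After an integration by parts, both integrals in (S2) equal $\int_\Omega\nabla G\bff:\nabla G\bg$.
\end{proof}

In the rest of this section, $\Omega$ may be either a bounded $C^2$ domain or the strip. All that we use about the Stokes problem is (S1) and (S2).

\subsection{The transport equation and two stability estimates}

For $L>0$, let $V_L$ be the set of measurable vector fields on $\R_+\times\R^d$ such that
\begin{equation}\label{eq:V}
|\bu|\leq L,\qquad|\nabla\bu|\leq L,\qquad\dv\bu=0,\qquad\bu=\bzero\ \text{ outside }\Omega.
\end{equation}
By the Cauchy-Lipschitz theorem, a field $\bu\in V_L$ has a flow $X(t,s,y)$, the position at time $t$ of the particle that is at $y$ at time $s$. The flow is locally Lipschitz in $(t,s,y)$ and fixes the points outside $\Omega$. By Liouville's theorem, $X(t):=X(t,0,\cdot)$ is a measure-preserving homeomorphism of $\Omega$. It moves each point by at most $Lt$. The next statement is classical.

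\begin{lemma}\label{lem:transport}
If $\bu\in V_L$ and $\rho_0\in L^\infty(\Omega)$, then $\rho(t)=\rho_0\circ X(t)^{-1}$ is the only bounded solution of \eqref{eq:weak}.
\end{lemma}

\begin{proof}
Since $X(t)$ preserves measure, the chain rule gives, for Lipschitz $\phi$ and almost every $(t,y)$,
\begin{equation}\label{eq:chain}
\p_t\big[\phi(t,X(t,0,y))\big]=(\p_t\phi+\bu\cdot\nabla\phi)(t,X(t,0,y)).
\end{equation}
Take for $\phi$ a test function, multiply by $\rho_0(y)$ and integrate. This shows that $\rho_0\circ X(t)^{-1}$ satisfies \eqref{eq:weak}. Conversely, let $h\in C_c^\infty((0,\infty)\times\Omega)$ and $\phi(s,y)=\int_s^\infty h(t,X(t,s,y))\ud t$. This function is Lipschitz with compact support in $[0,\infty)\times\Omega$, and $\p_s\phi+\bu\cdot\nabla\phi=-h$ by \eqref{eq:chain}. Hence any bounded solution satisfies $\iint\rho h=\int\rho_0\phi(0)$, which determines it.
\end{proof}

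Our first estimate controls flows by velocities.

\begin{lemma}\label{lem:flows}
The flows $X_1,X_2$ of $\bu_1,\bu_2\in V_L$ satisfy
\[
\|X_1(t)-X_2(t)\|_w\leq e^{2Lt}\int_0^t\|\bu_1(s)-\bu_2(s)\|_w\ud s.
\]
\end{lemma}

\begin{proof}
As $\bu_1$ is $L$-Lipschitz in space, Gronwall's lemma gives
\[
|X_1(t,0,y)-X_2(t,0,y)|\leq e^{Lt}\int_0^t|\bu_1-\bu_2|(s,X_2(s,0,y))\ud s.
\]
Multiply by $w(y)$, which is at most $e^{Lt}w(X_2(s,0,y))$ by \eqref{eq:w}. Then integrate in $y$, using that $X_2(s)$ preserves measure.
\end{proof}

The second estimate goes the other way, and is the main point of the proof. Fix $\rho_0\in L^\infty(\Omega)$. To a measure-preserving homeomorphism $Y$ of $\Omega$ we associate the velocity
\[
\bv[Y]=-G\big((\rho_0\circ Y^{-1})\,\be_z\big).
\]

\begin{proposition}\label{prop:key}
If two such maps $Y_1,Y_2$ move each point by at most $R$, then
\[
\|\bv[Y_1]-\bv[Y_2]\|_w\leq K\|\rho_0\|_{L^\infty}\,e^R\,\|Y_1-Y_2\|_w.
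\]
\end{proposition}

\begin{proof}
Put $\bv=\bv[Y_1]-\bv[Y_2]$ and $\bg=w\bv/|\bv|$, with $\bg=\bzero$ where $\bv=\bzero$. Let $\vphi=-\be_z\cdot G\bg$. By (S2) and a change of variables,
\begin{equation}\label{eq:dual}
\|\bv\|_w=\int_\Omega\bg\cdot\bv=\int_\Omega(\rho_0\circ Y_1^{-1}-\rho_0\circ Y_2^{-1})\,\vphi=\int_\Omega\rho_0\,(\vphi\circ Y_1-\vphi\circ Y_2).
\end{equation}
By (S2) again, the extension of $\vphi$ by zero satisfies $|\nabla\vphi|\leq Kw$ on $\R^d$. On the closed ball of center $y$ and radius $R$, its Lipschitz constant is therefore at most $Ke^Rw(y)$. This ball contains $Y_1(y)$ and $Y_2(y)$, so $|\vphi\circ Y_1-\vphi\circ Y_2|\leq Ke^Rw\,|Y_1-Y_2|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:fixed}

Set $L=1+K\|\rho_0\|_{L^\infty}$. For $\bu\in V_L$ with flow $X$, define
\[
(\Phi\bu)(t)=\bv[X(t)].
\]
By Proposition \ref{prop:key}, this field is continuous in $t$ for the norm $\|\cdot\|_w$, hence measurable. By (S1), it belongs to $V_L$.

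\paragraph{Solutions are fixed points.}
If $\Phi\bu=\bu$, then $(\rho_0\circ X(t)^{-1},\bu)$ is a solution, by Lemma \ref{lem:transport}. Conversely, let $(\rho,\bu)$ be any solution in the class \eqref{eq:class}. Then $\bu\in V_{L'}$ for some $L'$, so $\rho(t)=\rho_0\circ X(t)^{-1}$ by the same lemma. Now (S1) gives $\bu(t)=\bv[X(t)]$ and $\bu\in V_L$, that is, $\Phi\bu=\bu$. It remains to show that $\Phi$ has exactly one fixed point.

\paragraph{Contraction.}
Proposition \ref{prop:key} with $R=Lt$, followed by Lemma \ref{lem:flows}, gives
\[
\|(\Phi\bu_1-\Phi\bu_2)(t)\|_w\leq Le^{3Lt}\int_0^t\|(\bu_1-\bu_2)(s)\|_w\ud s\qquad\text{for all }t\geq0.
\]
The function $\mu(t)=\exp(-e^{3Lt})$ satisfies $\int_s^\infty Le^{3Lt}\mu(t)\ud t=\mu(s)/3$. So, by Fubini's theorem,
\[
\int_0^\infty\mu(t)\,\|(\Phi\bu_1-\Phi\bu_2)(t)\|_w\ud t\leq\frac13\int_0^\infty\mu(s)\,\|(\bu_1-\bu_2)(s)\|_w\ud s.
\]
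Thus $\Phi$ is a contraction for the norm of $L^1(\R_+\times\Omega,\ \mu w\ud t\ud y)$. The set $V_L$ is nonempty, and it is closed in this space because the conditions \eqref{eq:V} pass to distributional limits. Banach's fixed point theorem ends the proof.\qed

\subsection{Stability with respect to the initial density}\label{sec:stab}

This subsection is not needed for the two theorems. In separate propositions, \cite{leblond} proves stability in negative Sobolev norms. We do not reprove those, but record the estimate that our method gives. Let $\|\sigma\|_*$ be the supremum of $\int_\Omega\sigma\vphi$ over the Lipschitz functions $\vphi$ that vanish on $\p\Omega$ and satisfy $|\vphi|+|\nabla\vphi|\leq w$.

\begin{proposition}
Let $(\rho_i,\bu_i)$, $i=1,2$, be the solutions with data $\rho_{0,i}\in L^\infty(\Omega)$, and let $L=1+K\max_i\|\rho_{0,i}\|_{L^\infty}$. Then $\|\rho_1(t)-\rho_2(t)\|_*\leq C(L,T)\|\rho_{0,1}-\rho_{0,2}\|_*$ for $0\leq t\leq T$.
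\end{proposition}

\begin{proof}
Call the left side $N(t)$. As in \eqref{eq:dual}, $\|\bu_1(t)-\bu_2(t)\|_w\leq KN(t)$. For an admissible $\vphi$, write
\[
\int_\Omega(\rho_1-\rho_2)(t)\,\vphi=\int_\Omega(\rho_{0,1}-\rho_{0,2})\,\vphi\circ X_1(t)+\int_\Omega\rho_{0,2}\,\big(\vphi\circ X_1(t)-\vphi\circ X_2(t)\big).
\]
The function $e^{-2Lt}\vphi\circ X_1(t)$ is admissible, by \eqref{eq:w} and because $X_1(t)$ is $e^{Lt}$-Lipschitz. Bound the last integral as in Proposition \ref{prop:key} and apply Lemma \ref{lem:flows}. We get $N(t)\leq e^{2Lt}N(0)+Le^{3Lt}\int_0^tN$, and Gronwall's lemma applies.
\end{proof}

\section{The coupled system in the infinite strip}\label{sec:strip}

From now on $\Omega=\R\times(0,1)$, and the Stokes problem is \eqref{eq:s} together with \eqref{eq:flux}. Our only task is to verify (S1) and (S2). We use the notation
\[
\Omega_k=(-k,k)\times(0,1),\qquad\nabla^\perp=(\p_z,-\p_x),\qquad\curl(f_1,f_2)=\p_xf_2-\p_zf_1.
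\]

\subsection{The Stokes problem with zero flux}

\subsubsection{The stream function}\label{sec:stream}

Let $\bu\in W^{1,\infty}(\Omega)$ be divergence free, vanish on $\p\Omega$ and satisfy \eqref{eq:flux}. Then $\bu=\nabla^\perp\psi$, where $\psi(x,z)=\int_0^z\bu(x,z')\cdot\be_x\ud z'$. This function belongs to $W^{2,\infty}(\Omega)$ and is \emph{clamped}: $\psi$ and $\nabla\psi$ vanish on both walls. Conversely, every clamped $\psi\in W^{2,\infty}(\Omega)$ gives such a field. On a convex open set, a vector distribution is a gradient exactly when its curl vanishes. Hence $-\Delta\bu+\nabla p=\bff$ holds for some $p$ if and only if
\begin{equation}\label{eq:bih}
\Delta^2\psi=\curl\bff.
\end{equation}
We study this equation with the Leibniz formula for a smooth function $b=b(x)$,
\begin{equation}\label{eq:leibniz}
\Delta^2(b\psi)=b\,\Delta^2\psi+4b'\,\p_x\Delta\psi+b''\,(6\p_x^2\psi+2\p_z^2\psi)+4b'''\,\p_x\psi+b''''\,\psi.
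\end{equation}
A growing $b$ will give existence and uniqueness, and a compactly supported $b$ will give regularity.

\subsubsection{Existence, uniqueness and regularity}

\begin{lemma}\label{lem:neumann}
There is $\eps\in(0,1]$ such that the following holds with $m(x)=\cosh(\eps x)$. For each $\bff\in L^\infty(\Omega)$, equation \eqref{eq:bih} has exactly one solution $\psi_{\bff}$ with $\psi_{\bff}/m\in H^2_0(\Omega)$, and
\[
\|\psi_{\bff}/m\|_{H^2(\Omega)}\leq C\|\bff/m\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality in $z$, the quantity $\|\Delta\zeta\|_{L^2}=\|\nabla^2\zeta\|_{L^2}$ is an equivalent norm on $H^2_0(\Omega)$. So $\Delta^2:H^2_0\to H^{-2}$ is an isomorphism, by the Riesz representation theorem.

For $1\leq j\leq4$, the ratio $m^{(j)}/m$ equals $\eps^j$ or $\eps^j\tanh(\eps x)$. It is bounded by $\eps$, and so is its derivative. By \eqref{eq:leibniz}, the operator $A\zeta=m^{-1}\Delta^2(m\zeta)$ thus satisfies $\|A-\Delta^2\|_{H^2_0\to H^{-2}}\leq C\eps$, with $C$ independent of $\eps$. We fix $\eps$ so small that $A$ is an isomorphism too. For $\psi=m\zeta$, equation \eqref{eq:bih} reads
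\[
A\zeta=\curl(\bff/m)+(m'/m)\,\be_z\cdot\bff/m,
\]
and the right side has $H^{-2}$ norm at most $C\|\bff/m\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:local}
For $\bff\in L^\infty(\Omega)$, the function $\psi=\psi_{\bff}$ satisfies
\[
\|\psi\|_{W^{2,\infty}(\Omega_1)}\leq C\big(\|\bff\|_{L^\infty(\Omega_3)}+\|\psi\|_{H^2(\Omega_3)}\big).
\]
\end{lemma}

\begin{proof}
Fix a smooth bounded convex domain $U$ with $\Omega_3\subset U\subset\Omega$. Let $k\in\{1,2\}$ and $q\in\{2,4\}$, and suppose that
\[
B:=\|\bff\|_{L^\infty(\Omega_3)}+\|\psi\|_{W^{2,q}(\Omega_{k+1})}<\infty.
\]
Choose $b\in C_c^\infty(-k-1,k+1)$ equal to $1$ on $[-k,k]$, so that $b\psi\in H^2_0(U)$. By \eqref{eq:bih}, the right side of \eqref{eq:leibniz} involves at most one derivative of $\bff$ and three derivatives of $\psi$. Its norm in $W^{-1,q}(U)$ is therefore at most $CB$. An element of $W^{-1,q}(U)$ is the divergence of a field of comparable $L^q$ norm, hence the curl of the rotated field. So $\Delta^2(b\psi)=\curl\bF$ with $\|\bF\|_{L^q(U)}\leq CB$.

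Since $U$ is convex, this says that $\nabla^\perp(b\psi)\in H^1_0(U)$ solves \eqref{eq:s} in $U$ with force $\bF$. Theorem \ref{thm:cat} gives $\|\psi\|_{W^{3,q}(\Omega_k)}\leq CB$. Apply this with $(k,q)=(2,2)$ and then with $(k,q)=(1,4)$, using the embeddings $H^3(\Omega_2)\subset W^{2,4}(\Omega_2)$ and $W^{3,4}(\Omega_1)\subset W^{2,\infty}(\Omega_1)$.
\end{proof}

\begin{proposition}\label{prop:strip}
In the strip, \textup{(S1)} and \textup{(S2)} hold with the weight $w(x)=e^{-\eps|x|/2}$.
\end{proposition}

\begin{proof}
Since $1/(mw)\in L^2(\Omega)$, the two lemmas give $\|\psi_{\bff}\|_{W^{2,\infty}(\Omega_1)}\leq C\|w\bff\|_{L^\infty}$. For each $a\in\R$, the ratio $m(x+a)/m(x)$ and its derivatives are bounded, so the space $mH^2_0(\Omega)$ is invariant under horizontal translations. By uniqueness, the map $\bff\mapsto\psi_{\bff}$ commutes with them. Hence, with the same constant $C$,
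\begin{equation}\label{eq:point}
\|\psi_{\bff}\|_{W^{2,\infty}(\Omega_1+a\be_x)}\leq C\esssup_{(x,z)\in\Omega}\,w(x-a)\,|\bff(x,z)|\qquad\text{for all }a\in\R.
\end{equation}

As $w\leq1$, we get $\|\psi_{\bff}\|_{W^{2,\infty}(\Omega)}\leq C\|\bff\|_{L^\infty}$. By paragraph \ref{sec:stream}, $G\bff:=\nabla^\perp\psi_{\bff}$ solves the Stokes problem. It is the only solution in $W^{1,\infty}(\Omega)$, because every clamped function in $W^{2,\infty}(\Omega)$ lies in $mH^2_0(\Omega)$. This is (S1).

Now let $|\bg|\leq w$. Since $w(x-a)w(x)\leq w(a)$, estimate \eqref{eq:point} shows that $\psi_{\bg}$ and its first and second derivatives are bounded by $Cw$. This gives the bound in (S2). For the identity, take $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Test the equation for $\psi_{\bff}$ against $\chi_n\psi_{\bg}$, and the equation for $\psi_{\bg}$ against $\chi_n\psi_{\bff}$. Both test functions lie in $H^2_0(\Omega)$ and have bounded support, so
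\[
\int_\Omega\Delta\psi_{\bff}\,\Delta(\chi_n\psi_{\bg})=\int_\Omega\bff\cdot\nabla^\perp(\chi_n\psi_{\bg}),\qquad
\int_\Omega\Delta\psi_{\bg}\,\Delta(\chi_n\psi_{\bff})=\int_\Omega\bg\cdot\nabla^\perp(\chi_n\psi_{\bff}).
\]
All four integrands are bounded by $C\|\bff\|_{L^\infty}w$. Letting $n\to\infty$, we find by dominated convergence
\[
\int_\Omega\bff\cdot G\bg=\int_\Omega\Delta\psi_{\bff}\,\Delta\psi_{\bg}=\int_\Omega\bg\cdot G\bff.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

The function $w=e^{-\eps|x|/2}$ is integrable on $\Omega$ and satisfies \eqref{eq:w}. By Proposition \ref{prop:strip}, properties (S1) and (S2) hold for the Stokes problem with zero flux. The argument of Subsection \ref{sec:fixed} therefore applies as it stands and proves the theorem. The estimate of Subsection \ref{sec:stab} holds in the strip as well.\qed

\begin{thebibliography}{99}

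\bibitem{AZ}
P.~Anthony and S.~Zelik.
\newblock Infinite-energy solutions for the Navier-Stokes equations in a strip revisited.
\newblock {\em Commun. Pure Appl. Anal.}, 13:1361--1393, 2014. arXiv:1311.3128.

\bibitem{AMY}
S.~Antontsev, A.~Meirmanov, and V.~Yurinsky.
\newblock A free-boundary problem for Stokes equations: classical solutions.
\newblock {\em Interfaces Free Bound.}, 2:413--424, 2000.

\bibitem{bielecki}
A.~Bielecki.
\newblock Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\newblock {\em Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{cattabriga}
L.~Cattabriga.
\newblock Su un problema al contorno relativo al sistema di equazioni di Stokes.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 31:308--340, 1961.

\bibitem{CT}
J.-M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
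\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{CS}
G.~Crippa and G.~Stefani.
\newblock An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces.
\newblock arXiv:2110.15648, 2021.

\bibitem{DGL}
A.-L. Dalibard, J.~Guillod, and A.~Leblond.
\newblock Long-time behavior of the Stokes-transport system in a channel.
\newblock {\em Anal. PDE}, 18:1955--2032, 2025.

\bibitem{dobrushin}
R.~L. Dobrushin.
\newblock Vlasov equations.
\newblock {\em Funct. Anal. Appl.}, 13:115--123, 1979.

\bibitem{galdi}
G.~P. Galdi.
\newblock {\em An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}.
\newblock Springer, second edition, 2011.

\bibitem{hofer}
R.~M. H\"ofer.
\newblock Sedimentation of inertialess particles in Stokes flows.
\newblock {\em Comm. Math. Phys.}, 360:55--101, 2018.

\bibitem{inversi}
M.~Inversi.
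\newblock Lagrangian solutions to the transport--Stokes system.
\newblock arXiv:2303.05797, 2023.

\bibitem{LS}
O.~A. Ladyzhenskaya and V.~A. Solonnikov.
\newblock Determination of the solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral.
\newblock {\em J. Soviet Math.}, 21:728--761, 1983.

\bibitem{leblond}
A.~Leblond.
\newblock Well-posedness of the Stokes-transport system in bounded domains and in the infinite strip.
\newblock {\em J. Math. Pures Appl.}, 158:120--143, 2022. arXiv:2103.16305.

\bibitem{MP}
C.~Marchioro and M.~Pulvirenti.
\newblock {\em Mathematical Theory of Incompressible Nonviscous Fluids}.
\newblock Springer, 1994.

\bibitem{mecherbet}
A.~Mecherbet.
\newblock On the sedimentation of a droplet in Stokes flow.
\newblock arXiv:2007.02597, 2020.

\bibitem{MS}
A.~Mecherbet and F.~Sueur.
\newblock A few remarks on the transport-Stokes system.
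\newblock {\em Ann. H. Lebesgue}, 7:1367--1408, 2024. Section numbers refer to arXiv:2209.11637.

\bibitem{zelik}
S.~Zelik.
\newblock Spatially nondecaying solutions of the 2D Navier-Stokes equation in a strip.
\newblock {\em Glasg. Math. J.}, 49:525--588, 2007.

\end{thebibliography}

\end{document}
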